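\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\Vol}{\mathrm{Vol}}

\title{Large $N$ Thermal QCD from Dual Gravity:\\ A Bound on the Melting Temperature for Arbitrary Warp Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gravity duals of large $N$ gauge theories give a linear heavy quark potential at zero temperature, and the linear term is expected to melt when the theory is heated. We show that it melts in every smooth warped vacuum of type IIB supergravity with a conical end, whatever the fluxes, delocalised branes and angular dependence. We also bound the melting temperature $T_m$ by zero temperature data. From two harmonic functions we construct regular solutions of the ten-dimensional constraint equations with a contractible circle of length $1/T$. Their energy gives an upper bound on the free energy, which is exact for the black three-brane. A free boundary argument shows that this energy can be made negative once $T$ exceeds an explicit functional of the warp factor. With the standard holographic dictionary it follows that $T_m\le m/(\sqrt3\,\pi)$, where $m$ is the mass of the lightest spin-two glueball. For radial warp factors of Klebanov--Strassler type it also follows that $T_m\le\sqrt2/d_0$, where $d_0$ is the separation at which the zero temperature potential changes sign.
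\end{abstract}

\section{Introduction}

A heavy quark and its antiquark are held together in the vacuum by a force that does not decay with distance. In a quark-gluon plasma this force is screened, and the resulting loss of quarkonium is one of the oldest proposed signals of deconfinement \cite{MS}. It is natural to ask how much the vacuum already knows about the temperature at which this happens.

Gauge/gravity duality makes the question geometric, since the potential is the energy of a string hanging into the bulk \cite{Wilson}. Mia, Dasgupta, Gale and Jeon \cite{MDGJ} studied it in a type IIB model with a cascading infrared region and an AdS cap. For a warp factor with positive Taylor coefficients, and a string held at fixed internal angles, they found Coulomb behaviour at short distances and a linear potential at long distances. They then inserted a blackening factor into the metric and estimated the melting temperature from a truncated series. The sequel \cite{MDGJ2} proved that a melting point exists within that ansatz. Neither argument imposes the field equations on the heated metric. Finding the warp factors that both solve the field equations and lead to melting is listed in \cite{MDGJ} as an open problem.

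Later work has mostly compared the free energies of the vacuum and of a black brane, following \cite{Witten}. This has been done in wall models \cite{Herzog}, for general dilaton potentials in five dimensions \cite{GKMN}, numerically for the cascading theory \cite{ABK}, and in approximations to the model of \cite{MDGJ} (see \cite{later}). These calculations need the black brane, and so rely on symmetry or on an expansion. The only general upper bound in ten dimensions that we know of is the Hagedorn temperature, which is of order $\sqrt\sigma$, with $\sigma$ the string tension \cite{BCC}. At strong coupling this is parametrically larger than the glueball masses.

Here we obtain a bound at the glueball scale without finding the black brane and without any internal symmetry. Let $h$ be the warp factor of the vacuum and $(Y,g)$ its unwarped internal space, and define
\begin{equation}\label{Tstar}
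\Lambda_*^2=\inf_\chi\frac{\int_Y|\nabla\chi|^2\,dV}{\int_{\{\chi=1\}}h\,dV},
\qquad T_*=\frac{\Lambda_*}{2\sqrt3\,\pi}.
\end{equation}
The infimum is over compactly supported Lipschitz functions with $0\le\chi\le1$ and non-zero denominator. We prove that for every $T>T_*$ the constraint equations have a regular solution, on a contractible circle of length $1/T$, with less energy than the vacuum. The holographic dictionary then gives
\begin{equation}\label{main}
\boxed{\;T_m\le T_*\le\frac{m}{\sqrt3\,\pi}\;}
\end{equation}
where $m$ is the spin-two mass gap. As in \cite{MDGJ2}, melting means the disappearance of the linear term at large separation; we ask for this in thermal equilibrium. In this sense every smooth solution of the field equations melts, and any trial function in \eqref{Tstar} gives a temperature by which it has done so.

Negative energy data with a contractible circle go back to \cite{Brill}, and were studied for symmetric AdS backgrounds in \cite{HM,Copsey}. The analysis borrows from the Bernoulli free boundary problem \cite{AC,BCN,DK}, from Modica's gradient estimate \cite{Modica} and from Maz'ya's capacitary inequality \cite{Mazya}. What is new, to our knowledge, is the construction on an arbitrary warped flux vacuum, and the bounds that follow from it.

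Sec.~2 constructs the geometry and computes its energy. Sec.~3 treats the quark potential, first at zero and then at non-zero temperature, and evaluates the bound. Sec.~4 lists what remains open. One analytic estimate is proved in the appendix.

\section{Construction of the Geometry}

Any vacuum with four-dimensional Poincar\'e invariance has an Einstein frame metric
\begin{equation}\label{vac}
ds^2=h^{-1/2}\eta_{\mu\nu}dx^\mu dx^\nu+h^{1/2}g_{mn}dy^mdy^n .
\end{equation}
We take it to solve the type IIB equations, and assume the following.
\begin{itemize}
\item $(Y,g)$ is a smooth, complete, connected six-manifold with one end, which is asymptotic to a cone $dr^2+r^2ds^2_{X_5}$.
\item $h$ is smooth and positive, with $h\to0$ and $|\nabla\log h|=O(1/r)$ at infinity. The dilaton is bounded.
\item Any spacetime-filling branes are delocalised, so that their charge densities and world-volume fluxes are smooth.
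\end{itemize}
This covers the AdS asymptotics $h\sim L^4/r^4$ proposed in \cite{MDGJ}, and also the Klebanov--Strassler solution \cite{KS}. We need no supersymmetry and no self-duality of the three-form flux. Throughout, $\nabla$ and $dV$ refer to $g$, and $G$ is the ten-dimensional Newton constant.

We give $x^1$ the period $1/T$ and write $\kappa=2\pi T$. Our aim is to find time-symmetric initial data in which this circle shrinks to a point in the interior.

The matter fields are easy to handle. On the slice $t=0$ of the vacuum they are scalars and magnetic forms on $Y$, with vanishing momenta. This includes the self-dual five-form, which is determined by its restriction to the slice. Our new slice will come with a smooth map to $Y$, and we pull all these fields back along it. The Bianchi identities are then preserved. The sources in the Gauss laws vanish, and so does the momentum density $\widetilde F_5\wedge\iota\widetilde F_5$. Indeed, they are pull-backs of forms whose degree exceeds the dimension of $Y$, or of the cycle wrapped by a brane. Only the Hamiltonian constraint remains:
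\begin{equation}\label{ham}
\mathcal E\equiv R(\gamma)-16\pi G\rho=0 ,
\end{equation}
where $\gamma$ is the spatial metric. The matter energy density $\rho$ is a locally Lipschitz function of the fields and of $\gamma$. It does not change when we rescale a direction along which the fields have no legs.

Consider then
\begin{equation}\label{gen}
\gamma=h^{-1/2}\sum_{i=1}^3e^{2\delta_i}(dx^i)^2+h^{1/2}g ,\qquad \delta\equiv\delta_1+\delta_2+\delta_3 ,
\end{equation}
with $\delta_i$ functions on $Y$. A metric $k+\sum_ie^{2w_i}(dx^i)^2$ has scalar curvature
\[
R_k-2\sum_i\nabla_k^2w_i-\sum_i|\nabla w_i|_k^2-\Big|\sum_i\nabla w_i\Big|_k^2 .
\]
Here $k=h^{1/2}g$ and $w_i=\delta_i-\frac14\log h$, and $\nabla_k^2=h^{-1/2}(\nabla^2+\nabla\log h\cdot\nabla)$. The terms in $\nabla\log h\cdot\nabla\delta$ cancel. Since the vacuum obeys \eqref{ham}, we are left with
\begin{equation}
\mathcal E=-h^{-1/2}\Big(2\nabla^2\delta+|\nabla\delta|^2+\sum_i|\nabla\delta_i|^2\Big).
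\end{equation}
Now choose
\begin{equation}\label{ansatz}
\gamma=h^{-1/2}\Big[\frac{U^2}{\Psi}(dx^1)^2+\Psi\big((dx^2)^2+(dx^3)^2\big)\Big]+h^{1/2}g .
\end{equation}
Then $\delta=\log U+\frac12\log\Psi$, and the gradient terms add up to $2|\nabla\log U|^2+|\nabla\log\Psi|^2$. Hence
\begin{equation}\label{key}
\mathcal E=-h^{-1/2}\Big(2\,\frac{\nabla^2U}{U}+\frac{\nabla^2\Psi}{\Psi}\Big).
\end{equation}
So any two positive harmonic functions of the \emph{unwarped} metric solve the full nonlinear constraint, whatever the warp factor and the fluxes may be.

By a \emph{domain} we shall mean a non-empty compact region $\Omega\subset Y$ with smooth boundary and connected complement. Let $U$ be the harmonic function outside $\Omega$ that vanishes on $\partial\Omega$ and tends to $1$ at infinity. On a conical end $1-U=O(r^{-4})$. Define
\begin{equation}
\Capa(\Omega)=\oint_\infty\partial_nU\,dA>0,\qquad
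\Lambda(\Omega)=\max_{\partial\Omega}\frac{|\nabla U|}{\sqrt h},
\end{equation}
and take
\begin{equation}\label{Psi}
\Psi=1+c\,(1-U),\qquad 1+c>\Lambda(\Omega)^2/\kappa^2 .
\end{equation}
This $\Psi$ is positive and harmonic.

The circle now shrinks on $\partial\Omega$, but the metric is singular there, with a cone angle that varies from point to point. We repair this by using three regions. Region I is a small smooth cap, Region II interpolates, and Region III is the exterior, where \eqref{ansatz} holds as it stands. We first arrange $\mathcal E\ge0$ everywhere, and remove the excess at the end.

\subsection{Region I: Closing the Circle}

Let $\hat g=hg$, and let $s$ be the $\hat g$-distance from $\partial\Omega$. In a collar of $\partial\Omega$ we have $\hat g=ds^2+\hat g_s$, and \eqref{ansatz} becomes
\begin{equation}
\gamma=h^{-1/2}\Big[ds^2+v^2(dx^1)^2+\hat g_s+\Psi\big((dx^2)^2+(dx^3)^2\big)\Big],\qquad v=\frac U{\sqrt\Psi}.
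\end{equation}
By Hopf's lemma and \eqref{Psi}, there are constants $\kappa_1,\kappa_2$ with
\begin{equation}\label{slope}
0<\kappa_1\le\partial_sv\big|_{s=0}\le\kappa_2<\kappa .
\end{equation}
The cone therefore has a deficit angle, and can be rounded off with positive curvature. (See \cite{LM} for smoothings of this kind in general.)

Choose $t_2\in(0,\pi/2)$ and $a>0$ small, and then $t_1\in(0,t_2)$, so that
\begin{equation}\label{choice}
\kappa\sin t_2>\kappa_2(t_2+a),\qquad \kappa t_1<\kappa_1a .
\end{equation}
Let $\zeta\ge0$ be a smooth even function with $\zeta(t)=|t|$ for $|t|\ge t_1$. For small $\epsilon$ introduce a coordinate $0\le\xi\le\epsilon t_2$, and set
\[
s=S(\xi)=\epsilon\big(a+\zeta(\xi/\epsilon)\big),\qquad v_1=\epsilon\kappa\sin(\xi/\epsilon).
\]
The cap is
\begin{equation}\label{cap}
\gamma_{\rm I}=h^{-1/2}\Big[d\xi^2+v_1^2(dx^1)^2+\hat g_{S}+\Psi\big((dx^2)^2+(dx^3)^2\big)\Big],
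\end{equation}
with $h$, $\Psi$ and the matter fields pulled back by $s=S(\xi)$.

Since $\kappa x^1$ has period $2\pi$, the first two terms in the bracket describe part of a round sphere of radius $\epsilon$. As $S$ is even in $\xi$, it is a smooth function on this sphere, with gradient $O(1)$ and Hessian $O(1/\epsilon)$. The metric and the matter fields are therefore smooth at $\xi=0$. The density $\rho$ stays bounded as $\epsilon\to0$, and all curvature terms other than that of the sphere are $O(1/\epsilon)$. Thus
\begin{equation}\label{cappos}
\mathcal E=\frac{2h^{1/2}}{\epsilon^2}+O(1/\epsilon)>0
\end{equation}
on the whole range $0\le\xi\le\epsilon t_2$, once $\epsilon$ is small. Region I is the part $\xi\le\epsilon t_1$.

\subsection{Region II: The Interpolation}

For $\epsilon t_1\le\xi\le\epsilon t_2$ we have $s=\xi+\epsilon a$. Here \eqref{cap} is of the form \eqref{ansatz}, with $U$ replaced by $U_1=\sqrt\Psi\,v_1$. Since $\Psi$ is harmonic, \eqref{key} and \eqref{cappos} give $\nabla^2U_1<0$.

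From \eqref{slope} we have $\kappa_1s-O(s^2)\le v\le\kappa_2s+O(s^2)$. For small $\epsilon$, the choices \eqref{choice} then imply
\[
U_1<U\quad\text{at }\xi=\epsilon t_1,\qquad U_1>U\quad\text{at }\xi=\epsilon t_2 .
\]
We may therefore join the two functions by a smoothed minimum. Let $\eta$ be smooth, even and convex, with $\eta(x)=|x|$ outside a sufficiently small interval. Then
\begin{equation}
\widetilde U=\tfrac12(U+U_1)-\eta\big(\tfrac12(U-U_1)\big)
\end{equation}
is positive, equals $U_1$ near the inner edge, and equals $U$ near the outer edge. Since $|\eta'|\le1$,
\begin{equation}
\nabla^2\widetilde U=\tfrac12(1-\eta')\nabla^2U+\tfrac12(1+\eta')\nabla^2U_1-\tfrac14\eta''\,|\nabla(U-U_1)|^2\le0 .
\end{equation}
In Region II we use \eqref{ansatz} with $\widetilde U$ in place of $U$. By \eqref{key} it has $\mathcal E\ge0$.

\subsection{Region III: The Constraint and the Energy}

We now have a smooth metric on a slice without an inner boundary. The excess $\mathcal E$ is non-negative, is positive on the cap, and vanishes in Region III.

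To remove it, multiply $\gamma_{33}$ by $Q^2$, with $Q$ independent of $x^2$ and $x^3$. This leaves $\rho$ unchanged and changes $R$ by $-2\mathcal DQ/Q$, where
\[
\mathcal DQ=\gamma_{33}^{-1}\,\nabla_{(8)}\cdot\big(\gamma_{33}\nabla_{(8)}Q\big)
\]
and the subscript refers to the other eight directions. The constraint becomes the linear equation
\begin{equation}\label{Qeq}
\mathcal DQ=\tfrac12\mathcal E\,Q,\qquad Q\to1\ \text{at infinity}.
\end{equation}

Solve this first on $r\le R_j$, with $Q_j=1$ on the boundary. Since $\mathcal E\ge0$, the solution exists, is unique and hence independent of $x^1$, and satisfies $0<Q_j\le1$. In Region III the equation reads $\nabla\cdot(U\Psi\nabla Q)=0$. One positive solution of it is
\[
B=\int_U^1\frac{du}{u\,[1+c(1-u)]}=O(r^{-4}).
\]
The maximum principle gives $1-Q_j\le CB$ outside a fixed radius, with $C$ independent of $j$. As $R_j\to\infty$, a subsequence therefore converges to a positive solution of \eqref{Qeq} with $Q=1+O(r^{-4})$. It is of class $C^2$, and is smooth if $\rho$ is. Integrating \eqref{Qeq} with the weight $\gamma_{33}$ shows that
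\begin{equation}\label{Qflux}
\oint_\infty\partial_nQ\,dA>0 .
\end{equation}
All the constraints now hold exactly.

Near infinity the matter fields are those of the vacuum. The metric has the form \eqref{gen}, with $\delta_i=O(r^{-4})$ and $\delta=\log(U\sqrt\Psi\,Q)$. The energy relative to the vacuum is then the usual surface integral \cite{energy}
\[
\frac1{16\pi G}\oint\Big[\mathcal N\big(\bar\nabla^jq_{ij}-\bar\nabla_i\,{\rm tr}\,q\big)-q_{ij}\bar\nabla^j\mathcal N+{\rm tr}\,q\,\bar\nabla_i\mathcal N\Big]d\bar S^i .
\]
Here $q$ is the change in $\gamma$, bars refer to the vacuum slice, and $\mathcal N=h^{-1/4}$ is the lapse. Our $q$ has no normal components. The three flat directions all carry the warping $\mathcal N$, so the first and last terms cancel. The powers of $h$ cancel in what remains. The energy per unit three-volume is thus
\begin{equation}\label{E}
E=-\frac1{8\pi G}\oint_\infty\partial_n\delta\,dA\;<\;\frac{(c-2)\,\Capa(\Omega)}{16\pi G},
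\end{equation}
where we used \eqref{Psi} and \eqref{Qflux}.

We may take $1+c$ as close to $\Lambda(\Omega)^2/\kappa^2$ as we like. This gives our first result. \emph{For every $T>0$ and every domain $\Omega$, the energies of regular initial data with a contractible circle of length $1/T$ satisfy}
\begin{equation}\label{Ebound}
\inf E\le\frac{\Capa(\Omega)}{16\pi G}\left[\frac{\Lambda(\Omega)^2}{(2\pi T)^2}-3\right].
\end{equation}

\subsection{The Choice of Domain}

The right side of \eqref{Ebound} is negative when $\Lambda(\Omega)<2\sqrt3\,\pi T$. This is a pointwise condition on all of $\partial\Omega$. Without symmetry there is no obvious way to meet it, because a small dip of $h$ anywhere on the boundary can spoil it.

The remedy is to let the boundary find its own position. One minimises the capacity of $\Omega$ minus $\Lambda^2\int_\Omega h\,dV$. The free boundary condition for this problem is exactly $|\nabla U|=\Lambda\sqrt h$ \cite{AC}, and the minimiser is non-empty when $\Lambda>\Lambda_*$. Such boundaries are not known to be smooth in six dimensions, so in Appendix~\ref{app} we work with a regularised problem. We prove there that
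\begin{equation}\label{bern}
\text{\emph{for every $\Lambda>\Lambda_*$ there is a domain with $\Lambda(\Omega)<\Lambda$.}}
\end{equation}

Combining this with \eqref{Ebound} gives our second result. \emph{For every $T>T_*$ there are regular initial data with a contractible circle of length $1/T$ and with $E<0$.} Both results are statements about classical supergravity, and make no use of the duality.

\section{Heavy Quark Potential from Gravity}

We now turn to the gauge theory. We place the quark and the antiquark at the same point $y_q\in Y$, far out on the cone, and separate them by a distance $d$. The string is free to move in all six internal directions.

\subsection{The Potential at Zero Temperature}

The $B$ field has no time component, so it does not couple to a static string. With $T_0$ the fundamental string tension, the energy of the pair is
\begin{equation}\label{NG}
E_{Q\bar Q}(d)=\inf_{\rm paths}\int W\sqrt{dx^2+h\,g_{mn}dy^mdy^n},\qquad W=T_0\,e^{\phi/2}h^{-1/2}.
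\end{equation}
The function $W$ is positive and grows at infinity, so it attains a minimum $\sigma>0$.

Every path costs at least $\sigma d$. One allowed path descends at fixed $x$ to the minimum, at some cost $\mu_q$, runs along it, and returns. Hence
\begin{equation}\label{linear}
\sigma d\le E_{Q\bar Q}(d)\le\sigma d+2\mu_q,\qquad\sigma=\min_YW .
\end{equation}
Moreover, a path of width $(d_1+d_2)/2$ can be cut into pieces of widths $d_1/2$ and $d_2/2$. Joining each piece to its mirror image gives
\[
E_{Q\bar Q}(d_1)+E_{Q\bar Q}(d_2)\le2E_{Q\bar Q}\big(\tfrac12(d_1+d_2)\big).
\]
The potential is therefore concave, and $E_{Q\bar Q}-\sigma d$ increases to a finite limit.

Linear confinement thus needs no sign condition on the warp factor and no choice of angular slice. This much is elementary: it is the criterion of \cite{KSS} with the internal angles restored, together with the reflection argument of \cite{Bachas}.

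\subsection{The Potential at Non-Zero Temperature}

The vacuum with periodic Euclidean time is a saddle point at every temperature. Its classical free energy is zero, and its potential is still \eqref{linear}. The question is when it stops being the equilibrium state. We use the following standard parts of the dictionary, all at the classical order $1/G\sim N^2$.
\begin{enumerate}
\item The ground state energy is at most the energy of any regular initial data with the appropriate asymptotics, as in \cite{HM}.
\item The equilibrium state is a static, translation invariant solution, whose entropy is its horizon area divided by $4G$ \cite{GH,Witten}.
\item The free energy of the pair is given by the worldsheet of least action in that solution \cite{Wilson}.
\end{enumerate}
We also take \eqref{vac} to be the ground state on $\mathbb R^3$, so that the free energy density obeys $F(0)=0$.

By Euclidean rotation invariance, $F(T)$ equals the ground state energy density on a \emph{spatial} circle of length $1/T$ with antiperiodic fermions. A contractible circle imposes just this spin structure. The data of sec.~2 are therefore trial states for $F(T)$, and \eqref{Ebound} becomes
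\begin{equation}\label{Fbound}
F(T)\le\frac{\Capa(\Omega)}{16\pi G}\left[\frac{\Lambda(\Omega)^2}{(2\pi T)^2}-3\right]\qquad\text{for every domain }\Omega .
\end{equation}

For $T>T_*$ it follows that $F(T)$ is negative and of order $N^2$. Since $F$ is concave in $T$, the entropy density is at least $-F(T)/T$, which is positive and of the same order. The equilibrium solution thus has a horizon. Each quark can be joined to the horizon by its own string, at a finite cost $F_Q(T)$ that does not depend on $d$. Therefore
\begin{equation}
F_{Q\bar Q}(d,T)\le2F_Q(T)\qquad\text{for all $d$ and all $T>T_*$},
\end{equation}
and there is no linear term at large separation.

Let $T_m$ be the lowest temperature above which the linear term is always absent. We have shown that $T_m\le T_*$. If the vacuum is only metastable, \eqref{Fbound} still shows that its thermal continuation is not the equilibrium state above $T_*$.

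\subsection{Analysis of the Melting Temperature}

Every trial function in \eqref{Tstar} now bounds $T_m$. We give three choices, which express the bound through the spectrum, the warp factor and the quark potential.

\subsubsection{The glueball mass}

Spin-two fluctuations of \eqref{vac} obey $-\nabla^2\varphi=m_n^2h\varphi$, independently of the matter content \cite{spin2}. The bottom of their spectrum is
\begin{equation}
m^2=\inf_\varphi\frac{\int|\nabla\varphi|^2dV}{\int h\varphi^2dV},
\end{equation}
over compactly supported $\varphi$. For $t>0$, put $\chi=\min(1,\varphi^2/t)$ in \eqref{Tstar}. This gives
\[
\Lambda_*^2\int_{\{\varphi^2\ge t\}}h\,dV\le\frac4{t^2}\int_{\{\varphi^2<t\}}\varphi^2|\nabla\varphi|^2dV .
\]
Integrating over $0<t<\infty$ gives $\Lambda_*^2\int h\varphi^2dV\le4\int|\nabla\varphi|^2dV$, which is Maz'ya's inequality \cite{Mazya}. Conversely, $\Lambda_*\ge m$ follows directly from the definitions. Hence
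\begin{equation}
\frac m{2\sqrt3\,\pi}\le T_*\le\frac m{\sqrt3\,\pi},
\end{equation}
which completes the derivation of \eqref{main}. The number of colours, the coupling and the fluxes have all dropped out.

\subsubsection{The warp factor}

Suppose in addition that
\begin{equation}\label{extra}
{\rm Ric}(g)\ge0,\qquad\nabla^2h\le0 .
\end{equation}
These conditions hold, for example, for imaginary self-dual flux and non-negative three-brane charge on a Calabi--Yau space \cite{GKP}.

From now on let $r$ be the $g$-distance from a point or a compact submanifold, which we call the tip. Let $\mathcal V(R)$ be the volume of $\{r\le R\}$. The Laplacian comparison $\nabla^2r\le5/r$ implies that $\mathcal V(R)/R^6$ is non-increasing. Take $\chi=\min(1,R^4/r^4)$, which is a limit of admissible functions. Integration by parts gives
\[
\int|\nabla\chi|^2dV=-\frac{16\,\mathcal V(R)}{R^2}+160R^8\int_R^\infty\frac{\mathcal V(r)}{r^{11}}\,dr\le\frac{24\,\mathcal V(R)}{R^2}.
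\]
By the minimum principle, $h$ is at least $h_R\equiv\min_{r=R}h$ throughout $\{r\le R\}$. So $\Lambda_*^2\le24/(R^2h_R)$, and
\begin{equation}\label{hbound}
T_m\le\frac{\sqrt2}{\pi R\sqrt{h_R}}\qquad\text{for every }R>0 .
\end{equation}

In the notation of \cite{MDGJ}, where $u=1/r$ and $h^{-1/2}=\sum_n\mathcal A_nu^{n-2}$, this reads
\begin{equation}
T_m\le\frac{\sqrt2}{\pi}\,\max_{\psi,\theta_i,\phi_i}\ \sum_n\mathcal A_n(\psi,\theta_i,\phi_i)\,u^{n-1}
\end{equation}
at every $u$ where the expansion is valid. The series is not truncated, and its coefficients may have either sign. The warp factor is needed on one shell only.

We can also compare with the Hagedorn bound. Choose $R$ so that $h_R$ is comparable to the maximum of $h$. Then $T_m^2/\sigma$ is at most of order $\alpha'/(R^2\sqrt{h_R})$, the inverse square of the throat radius in string units. In the supergravity regime \eqref{hbound} is therefore parametrically stronger than $T_m\lesssim\sqrt\sigma$.

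\subsubsection{The zero of the potential}

Keep \eqref{extra}, and suppose further that $\phi=0$ and $h=h(r)$, as in the Klebanov--Strassler solution. A straight string from the quark at $r=r_q$ to the tip has energy $T_0r_q$. Define
\[
V_{Q\bar Q}(d)=E_{Q\bar Q}(d)-2T_0r_q,\qquad d_0=\sup\{d:V_{Q\bar Q}(d)<0\},\qquad \ell=\sup_r\,r\sqrt{h(r)} .
\]
Using $h\le\ell^2/r^2$ in \eqref{NG}, we see that every path costs at least
\[
T_0\int\sqrt{dr^2+r^2\,d(x/\ell)^2}\,.
\]
This is $T_0$ times a length in the flat plane, with polar angle $x/\ell$. A curve that starts and ends at radius $r_q$, and sweeps out an angle of at least $\pi$, has length at least $2r_q$. So $V_{Q\bar Q}(d)\ge0$ for $d\ge\pi\ell$, that is, $d_0\le\pi\ell$.

On the other hand, \eqref{hbound} says that $T_m\le\sqrt2/(\pi\ell)$. Thus
\begin{equation}
T_m\,d_0\le\sqrt2 ,
\end{equation}
for every $r_q$, and so also for infinitely heavy quarks. The zero temperature potential alone bounds the temperature at which it melts.

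\subsection{Comparison with Known Results}

The construction uses only the exterior of $\Omega$, so we can test \eqref{Fbound} on $AdS_5\times X_5$, where $h=L^4/r^4$. For $\Omega=\{r\le R\}$ we have
\[
U=1-\frac{R^4}{r^4},\qquad\Lambda(\Omega)=\frac{4R}{L^2},\qquad\Capa(\Omega)=4R^4\,\Vol(X_5).
\]
With $z=\Lambda(\Omega)^2/\kappa^2$, the bound becomes
\[
16\pi G\,F\le\tfrac1{64}\,z^2(z-3)\,\kappa^4L^8\,\Vol(X_5).
\]
The best choice is $z=2$, which gives
\begin{equation}
F(T)\le-\frac{\pi^4L^8\,\Vol(X_5)}{16\pi G}\,T^4 .
\end{equation}
For $X_5=S^5$ the right side is $-\pi^2N^2T^4/8$, the exact free energy of the black three-brane \cite{GKPeet}. The reason is that \eqref{ansatz} with $c=1$ is then a slice of the AdS soliton in Fefferman--Graham coordinates. In particular, the prefactor in \eqref{Fbound} cannot be improved.

Pure Yang--Mills theory has no supergravity dual, so the following is only a comparison. Published lattice results at large $N$ give $T_c\approx0.59\sqrt\sigma$ \cite{LRR} and $m_{2^{++}}\approx4.6\sqrt\sigma$ \cite{AT}. Their ratio is about $0.13$, while $1/(\sqrt3\,\pi)\approx0.18$.

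\section{Conclusions and Discussions}

Every smooth warped type IIB vacuum of the kind described in sec.~2 confines at zero temperature and has lost its linear potential above $T_*\le m/(\sqrt3\,\pi)$. The melting argument of \cite{MDGJ,MDGJ2} assumed a form for the heated metric. Here it is replaced by exact solutions of the ten-dimensional constraints, with arbitrary angular dependence. Several questions remain.

First, we do not know whether the constant $1/(\sqrt3\,\pi)$ is optimal, and we have no lower bound on $T_m$. The five-brane throat lies outside our asymptotic class, but its Hagedorn temperature is $m/2\pi$ \cite{MalStr}. This suggests that at most a factor $2/\sqrt3$ remains to be gained.

Second, the step from negative energy data to melting uses the dictionary stated in sec.~3.2. We have not constructed the equilibrium black brane. We therefore say nothing about its screening length, or about the temperatures at which individual quarkonium levels dissolve.

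Third, we assumed a smooth solution. The Klebanov--Strassler background is one. For the model of \cite{MDGJ} the bound applies to any smooth solution that realises the proposal, but we have not shown that such a solution exists. Fully localised seven-branes would require extending the appendix to singular metrics.

\appendix
\section{Existence of the Domain}\label{app}

We prove \eqref{bern}. The regularisation is of the type used in \cite{BCN}, and the gradient bound adapts the method of \cite{Modica}.

Let $D$ and $|\cdot|$ refer to $\hat g=hg$, and put $d\mu=h\,dV$. The Laplacian of this weighted manifold is $\mathcal L=h^{-1}\nabla^2$. We have $\int|Dw|^2d\mu=\int|\nabla w|_g^2\,dV$ and $\Lambda(\Omega)=\max_{\partial\Omega}|DU|$.

Fix $\Lambda_*<\Lambda_0<\Lambda$. By \eqref{Tstar} there is an admissible $\chi$ with
\begin{equation}\label{test}
\int|D\chi|^2d\mu<\Lambda_0^2\,\mu\{\chi=1\}.
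\end{equation}
Let $K$ be the compact region inside a large cross-section of the cone, chosen to contain the support of $\chi$ in its interior.

\paragraph{The regularised problem.}
For $0<\epsilon<1/4$, let $P$ be a smooth non-decreasing function with $P=0$ on $(-\infty,0]$ and $P=\Lambda_0^2$ on $[\epsilon,\infty)$. Put $p=P'/2\ge0$. Minimise
\[
J(w)=\int_K\big(|Dw|^2+P(w)\big)\,d\mu
\]
over $w\in H^1(K)$ with $w=1$ on $\partial K$. Since $P$ is bounded and continuous, a minimiser exists. It solves
\[
\mathcal Lw=p(w),
\]
is smooth up to the boundary, and satisfies $0\le w\le1$ by the maximum principle.

By \eqref{test}, $J(w)\le J(1-\chi)<\Lambda_0^2\,\mu(K)$. If $w\ge\epsilon$ everywhere, we would have $J(w)\ge\Lambda_0^2\,\mu(K)$. Hence $\min w<\epsilon$.

\paragraph{The interior gradient bound.}
Choose $k\ge0$ so that the Bakry--\'Emery tensor of $(\hat g,\mu)$ is at least $-k\hat g$ on $K$. This $k$ does not depend on $\epsilon$. Let $b=\max_{\partial K}|Dw|$, and define
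\[
f(t)=(b^2+2k+1)\,t-kt^2,\qquad Z=|Dw|^2-P(w)-f(w).
\]
On $[0,1]$ we have $f\ge0$, $f'\ge1$ and $f''=-2k$. Also $f(1)\ge b^2$, so $Z\le0$ on $\partial K$.

Suppose that $Z$ has a positive maximum. It is attained at an interior point where $Dw\ne0$. There $DZ=0$ gives $D^2w(Dw,\cdot)=(p+f'/2)\,Dw$, so that $|D^2w|\ge p+f'/2$. Bochner's formula and the chain rule give
\begin{align*}
\mathcal L|Dw|^2&\ge2|D^2w|^2+2p'|Dw|^2-2k|Dw|^2,\\
\mathcal LP(w)&=2p'|Dw|^2+2p^2,\\
\mathcal Lf(w)&=pf'-2k|Dw|^2 .
\end{align*}
At the maximum we therefore have
\[
\mathcal LZ\ge2(p+f'/2)^2-2p^2-pf'=pf'+\tfrac12f'^2>0,
\]
which is impossible. Hence $Z\le0$, and
\begin{equation}\label{grad}
|Dw|^2\le\Lambda_0^2+(b^2+2k+1)\,w\qquad\text{on }K .
\end{equation}

\paragraph{The boundary gradient bound.}
We claim that $b$ is bounded independently of $\epsilon$. Suppose instead that $b\to\infty$ along some sequence. By \eqref{grad}, the $\hat g$-distance from $\partial K$ to $\{w\le1/4\}$ is at least
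\[
\int_{1/4}^1\frac{dt}{\sqrt{\Lambda_0^2+(b^2+2k+1)t}}=\frac{1+o(1)}b .
\]
So for large $b$ we have $w\ge1/4>\epsilon$, and hence $\mathcal Lw=0$, on the collar of width $l=9/(10b)$.

Let $s$ now be the distance from $\partial K$. Choose $C_1>0$ with $|\mathcal Ls|\le C_1$ on a fixed collar. The function
\[
w_-=1-\frac34\,\frac{1-e^{-C_1s}}{1-e^{-C_1l}}
\]
satisfies $\mathcal Lw_-\ge0$. It equals $1$ at $s=0$ and $1/4$ at $s=l$. Thus $w_-\le w\le1$ on the collar of width $l$. Comparing normal derivatives at $s=0$ gives
\[
b\le\frac34\,\frac{C_1}{1-e^{-C_1l}}=\frac56\,b\,\big(1+o(1)\big),
\]
a contradiction. It follows from \eqref{grad} that $|Dw|^2\le\Lambda_0^2+C_2w$, with $C_2$ independent of $\epsilon$.

\paragraph{The domain.}
By Sard's theorem $w$ has a regular value $t\in(\epsilon,2\epsilon)$. Put $\Omega=\{w\le t\}$. This set is non-empty and compact, has smooth boundary, and lies in the interior of $K$. On $K\setminus\Omega$ the function $w$ is harmonic. By the maximum principle every component of $K\setminus\Omega$ reaches $\partial K$, so $Y\setminus\Omega$ is connected and $\Omega$ is a domain.

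Its harmonic function $U$ satisfies $0\le U\le(w-t)/(1-t)$ on $K\setminus\Omega$, with equality on $\partial\Omega$. Therefore
\[
\Lambda(\Omega)^2\le\frac{\Lambda_0^2+2C_2\epsilon}{(1-2\epsilon)^2}<\Lambda^2
\]
for small $\epsilon$. This proves \eqref{bern}.

\end{document}
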